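\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Monotonicity of entropy and the Polyanskiy--Wu outer bound\\ for interference channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the outer bound by which Polyanskiy and Wu located Costa's corner point of the two-user Gaussian interference channel. Their optimal transport argument is replaced by one inequality for the entropy of a sum, proved by differentiating once and completing a square. The proof covers all rates and channel parameters of the original theorem. It gives the constants of the almost sure power constraint under the average constraint, and it improves the error term at the corner from $O(\sqrt\epsilon)$ to $O(\epsilon)$.
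\end{abstract}

\section{Introduction}

Suppose that $X,S,Z\in\reals^n$ are independent, $Z$ is standard Gaussian, and all we know about $S$ is that $\EE\|S\|^2\le nP$. For which constants $c=c(P)$ is it always true that
\begin{equation}\label{eq:question}
h(X+S+Z)\le h(\sqrt c\,X+Z)+\frac n2\log(1+P)\ ?
\end{equation}
The question arises for the Gaussian interference channel (GIC), where $S$ is a codeword and $X$ is interference from the other user. If $S$ is decodable at a rate near $\frac12\log(1+P)$, then \eqref{eq:question} says that $I(X;\sqrt\gamma X+Z)$ barely grows between $\gamma=c$ and $\gamma=1$. If $c<1$, then by concavity it barely grows afterwards either, and so the other user gains nothing from having a less noisy receiver. This is the substance of Costa's corner point conjecture \cite{Costa-GIC}, whose original proof has a gap found by Sason \cite{Sason}.

The choice $c=1$ is valid, since $I(S;X+S+Z)\le I(S;S+Z)$, but it is of no use. The choice $c=1/(1+P)$ asserts that a white Gaussian $S$ maximizes the left side, which is false. We show that the best constant is
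\begin{equation}\label{eq:theta}
\theta=(1-\tau)e^{\tau}<1,\qquad\text{where}\quad \tau=\frac{P}{1+P}.
\end{equation}
The proof is in Section~\ref{sec:mono}. It rests on the fact that two independent signals become negatively correlated once their noisy sum is observed. In Section~\ref{sec:gic} we deduce the full outer bound of Polyanskiy and Wu \cite[Theorem 7]{PW}.

The proof in \cite{PW} shows that $S$ may be replaced by a Gaussian vector at small cost when $S+Z$ is nearly Gaussian. It needs Talagrand's transportation inequality, an optimal coupling, and a gradient estimate for the log-density under each of the two power constraints. Rioul \cite{Rioul} avoids Wasserstein distances by building the coupling from the Knothe map and estimating its Jacobian; he obtains the corner point under the almost sure constraint. Bustin, Poor and Shamai \cite{BPS14,BPS15} reach the corner point through the minimum mean-square error (MMSE) of capacity-achieving codes, and their tools are the closest to ours. Gohari and Nair \cite{GN} use a single-letter bound with an auxiliary receiver.

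Since \eqref{eq:question} holds for every $S$, we never have to measure how close a vector is to Gaussian. No coupling, transportation inequality or single-letterization is needed. We do keep the other half of the argument of \cite{Costa-GIC,PW}, which extrapolates along a chord of the concave entropy power of the interfering codebook. A short proof of that concavity is recalled in Appendix~\ref{app:costa}, so the outer bound is derived here from textbook facts alone.

As a complement, Section~\ref{sec:wass} gives a direct proof of the Wasserstein continuity of smoothed entropy \cite[Corollary 4]{PW}. The outer bound does not depend on it. We do not treat the discrete channels of \cite{PW}.

\paragraph{Notations}
Logarithms are natural. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm, and $Z$ for a $\calN(0,I_n)$ vector independent of the signals. A random vector is \emph{finitely valued} if its support is finite, as it is for the output of an encoder.

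\section{Monotonicity of entropy along an interpolation}\label{sec:mono}

We first record the effect of observing a noisy sum.

\begin{lemma}\label{lem:sign}
Let $U,V$ be independent and finitely valued with $\EE V=0$, and let $Y=U+V+\sigma Z$ with $\sigma>0$. Then
\[
\EE\,\big\langle \EE[U|Y],\,\EE[V|Y]\big\rangle\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the law of $(U,V)$ given $Y=y$, and let $\bar\pi$ be the product of its marginals. Since $\pi(u,v)$ is proportional to $P_U(u)P_V(v)e^{-\|y-u-v\|^2/2\sigma^2}$, on the support of $(U,V)$ we have
\[
\log\frac{\pi(u,v)}{\bar\pi(u,v)}=\phi(u)+\psi(v)-\frac{\ip uv}{\sigma^2}
\]
for some functions $\phi,\psi$. These have the same means under $\pi$ and $\bar\pi$, so
\[
0\le\sigma^2\sum_{u,v}(\pi-\bar\pi)\log\frac\pi{\bar\pi}
=\big\langle \EE[U|Y=y],\EE[V|Y=y]\big\rangle-\EE[\ip UV\,|\,Y=y].
\]
Now average over $y$ and use $\EE\ip UV=0$.
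\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:mono}
Let $X,S$ be independent and finitely valued with $\EE\|S\|^2\le n$. Then the entropy of
\[
Y_t=e^{-t/2}X+\sqrt t\,S+\sqrt{1-t}\,Z
\]
is non-increasing in $t\in[0,1)$.
\end{proposition}

\begin{proof}
Centering $S$ changes no entropy and does not increase $\EE\|S\|^2$, so assume $\EE S=0$. For $0<t<1$ put
\[
\alpha=e^{-t/2}\,\EE[X|Y_t],\qquad \beta=\frac{\EE[S|Y_t]}{\sqrt t},\qquad \rho=\frac{\EE[Z|Y_t]}{\sqrt{1-t}} .
\]
Writing $\dot Y_t$ for the derivative of $Y_t$ in $t$, we have
\[
Y_t=\alpha+t\beta+(1-t)\rho,\qquad 2\,\EE[\dot Y_t|Y_t]=\beta-\rho-\alpha .
\]
The density $p_t$ of $Y_t$ is a finite Gaussian mixture, and taking its gradient gives $\rho=-\nabla\log p_t(Y_t)$. Differentiate $h(Y_t)=-\EE\log p_t(Y_t)$ by the chain rule.\footnote{The functions $\nabla\log p_t(y)$ and $\partial_t\log p_t(y)$ are weighted averages of the corresponding functions for the finitely many Gaussian components. Hence they are $O(1+\|y\|^2)$, locally uniformly in $t\in(0,1)$. Likewise $|\log p_t(y)|=O(1+\|y\|^2)$ locally uniformly in $t\in[0,1)$. Dominated convergence therefore justifies the differentiation and shows that $h(Y_t)$ is continuous at $t=0$.} The subscript of $p_t$ contributes $-\int\partial_tp_t=0$, so
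\begin{equation}\label{eq:deriv}
2\frac{d}{dt}h(Y_t)=2\,\EE\ip{\rho}{\dot Y_t}=\EE\ip{\rho}{\beta-\rho-\alpha}.
\end{equation}
By independence, $\EE\ip{Y_t}{\rho}=\EE\ip{Y_t}{Z}/\sqrt{1-t}=n$, and in the same way $\EE\ip{Y_t}{\beta}=\EE\|S\|^2$. The power constraint therefore reads
\begin{equation}\label{eq:power}
0\le\EE\ip{Y_t}{\rho-\beta}=\EE\ip{\alpha+\rho+t(\beta-\rho)}{\rho-\beta}.
\end{equation}
Adding \eqref{eq:deriv} and \eqref{eq:power} gives
\[
2\frac{d}{dt}h(Y_t)\le-\EE\ip\alpha\beta-t\,\EE\|\beta-\rho\|^2 ,
\]
and $\EE\ip\alpha\beta\ge0$ by Lemma~\ref{lem:sign}.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $X,S$ be independent and finitely valued with $\EE\|S\|^2\le nP$, where $P>0$. With $\theta$ as in \eqref{eq:theta},
\[
h(X+S+Z)\le h(\sqrt\theta\,X+Z)+\frac n2\log(1+P).
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:mono} to $\sqrt\theta X$ and $S/\sqrt P$. Then $Y_0=\sqrt\theta X+Z$ and $Y_\tau=(X+S+Z)/\sqrt{1+P}$.
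\end{proof}

\begin{remark}
No $c\in(0,\theta)$ works in \eqref{eq:question} in every dimension, as a two-band example in the spirit of \cite{noisebergs} shows. Let $X$ be Gaussian with variance $M$ in the first coordinate and zero elsewhere. Let $S$ be zero in the first coordinate and white Gaussian with variance $nP/(n-1)$ elsewhere. As $M\to\infty$, the left side of \eqref{eq:question} minus the right side tends to
\[
\frac{n-1}2\log\Big(1+\frac\tau{n-1}\Big)-\frac12\log\big(c(1+P)\big),
\]
which tends to $\frac12\log(\theta/c)>0$ as $n\to\infty$. By Proposition~\ref{prop:w2} below, fine quantization changes these entropies arbitrarily little. The same approximation extends Corollary~\ref{cor:sum} to all inputs with finite second moments.
\end{remark}

\begin{remark}
The rule $\frac d{dt}h(Y_t)=\EE\ip\rho{\dot Y_t}$ is the classical computation behind de Bruijn's identity and the I-MMSE formula \cite{Stam,GSV05}. Lemma~\ref{lem:sign} is a form of the ``explaining away'' effect in Bayesian inference. It can also be deduced from the concavity of mutual information in the matrix signal-to-noise ratio, for which see \cite{RPD}. We are not aware of an earlier statement of Proposition~\ref{prop:mono}.
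\end{remark}

\section{Application to Gaussian interference channels}\label{sec:gic}

\subsection{The outer bound}

The GIC with cross gains $a,b\ge0$ has outputs
\[
Y_1=X_1+bX_2+Z_1,\qquad Y_2=aX_1+X_2+Z_2,
\]
where $Z_i\sim\calN(0,I_n)$ and $X_1,X_2$ are the codewords of two independent uniform messages. We impose only the average power constraint $\EE\|X_i\|^2\le nP_i$, with $P_i>0$, and write $\calR(a,b)$ for the capacity region. An outer bound on $\calR(a,b)$ applies also under the almost sure constraint $\|X_i\|^2\le nP_i$. Put
\[
C_2=\frac12\log(1+P_2),\qquad r=\frac{a^2P_1}{1+P_2},
\]
and let $\tau,\theta$ be given by \eqref{eq:theta} with $P=P_2$.

We use Costa's concavity of entropy power in the following form (see Appendix~\ref{app:costa}).

\begin{lemma}[Costa \cite{Costa-EPI}]\label{lem:costa}
For finitely valued $X$, the function
$f(\gamma)=\exp\big\{\frac2n\big(h(\sqrt\gamma X+Z)-h(Z)\big)\big\}$ is concave on $[0,\infty)$.
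\end{lemma}

\begin{theorem}\label{thm:main}
Let $0<a\le1$, $b\ge0$ and $(R_1,R_2)\in\calR(a,b)$. Set
\[
\epsilon=C_2-R_2\ge0,\qquad \delta=\epsilon+\sqrt{2r\epsilon},\qquad A=\big(P_1+a^{-2}(1+P_2)\big)e^{-2R_2}.
\]
Then
\begin{equation}\label{eq:PW}
R_1\le\frac12\log\min\left\{A-\frac1{a^2}+1,\ A\,\frac{(1+P_2)\big(1-(1-a^2)e^{-2\delta}\big)-a^2}{P_2}\right\},
\end{equation}
and
\begin{equation}\label{eq:linear}
R_1\le\frac12\log\Big(1+\frac{a^2P_1}{1+P_2}\Big)+\Big(1+\frac{a^{-2}-1}{1-\theta}\Big)\epsilon .
\end{equation}
\end{theorem}

\begin{proof}
Let $K=a^2A=(1+r)e^{2\epsilon}$. Both claims will follow from
\begin{equation}\label{eq:strong}
e^{2R_1}\le K\big(1+(a^{-2}-1)\mu\big),\qquad\text{where}\quad
\mu=\min\Big\{1-\frac1K,\ \frac{1-e^{-2\epsilon}}{1-\theta}\Big\}.
\end{equation}
By Fano's inequality and the continuity of \eqref{eq:strong} in the rates, we may assume that $nR_i\le I(X_i;Y_i)$ for some code. Take $f$ as in Lemma~\ref{lem:costa} with $X=aX_1$. Then
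\[
nR_1\le I(X_1;Y_1|X_2)=\frac n2\log f(a^{-2}),\qquad
nR_2\le h(Y_2)-h(Z)-\frac n2\log f(1).
\]
Bounding $h(Y_2)$ first by the Gaussian maximum $h(Z)+\frac n2\log(1+a^2P_1+P_2)$ and then by Corollary~\ref{cor:sum}, we get
\begin{equation}\label{eq:two}
f(1)\le K,\qquad f(1)\le e^{2\epsilon}f(\theta).
\end{equation}
For $0\le\gamma<1\le a^{-2}$, concavity gives
\[
e^{2R_1}\le f(a^{-2})\le f(1)\left(1+(a^{-2}-1)\,\frac{1-f(\gamma)/f(1)}{1-\gamma}\right).
\]
Taking $\gamma=0$ and $\gamma=\theta$, and using $f(0)=1$ and \eqref{eq:two}, proves \eqref{eq:strong}.

The rest is scalar algebra. Inequality \eqref{eq:linear} follows from \eqref{eq:strong} because $\log(1+x)\le x$ and $\mu\le2\epsilon/(1-\theta)$. The two entries of the minimum in \eqref{eq:PW} are the values of $K(1+(a^{-2}-1)x)$ at $x=1-1/K$ and at $x=(1-e^{-2\delta})/\tau$. So it remains to check that $1-\tau\mu\ge e^{-2\delta}$.

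Since $1-e^{-2\epsilon}\le\mu<1$, we can write $1-\mu=e^{-2\epsilon-\lambda}$ with $\lambda\ge0$. Note that $1-\theta=\int_0^\tau te^t\,dt\ge\tau^2/2$. The two entries defining $\mu$ thus give $e^\lambda-1\le r$ and $1-e^{-\lambda}\le\mu\le4\epsilon/\tau^2$, respectively. Hence
\[
\lambda^2\le2\cosh\lambda-2=(e^\lambda-1)(1-e^{-\lambda})\le\frac{4r\epsilon}{\tau^2},
\]
and by Bernoulli's inequality
\[
1-\tau\mu\ge(1-\mu)^\tau=e^{-2\tau\epsilon-\tau\lambda}\ge e^{-2\epsilon-2\sqrt{r\epsilon}}\ge e^{-2\delta}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains all of \cite[Theorem 7]{PW}. There \eqref{eq:PW} is stated for $\frac12\log(1+\frac{P_2}{1+a^2P_1})\le R_2\le C_2$ under the almost sure constraint. Under the average constraint it is stated with $\delta$ replaced by
\[
\delta'=\epsilon+\sqrt{\frac{2\epsilon}{1+P_2}}\Big(3\sqrt{1+a^2P_1+P_2}+4a\sqrt{P_1}\Big).
\]
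That version follows because $\delta'\ge\delta$ and the right side of \eqref{eq:PW} is non-decreasing in $\delta$. The remaining assertion, that $R_2\ge C_2-\epsilon$ forces $R_1\le\frac12\log(1+r)+O(\sqrt\epsilon)$, follows from \eqref{eq:linear}. The first entry in \eqref{eq:PW} is due to Sato \cite{Sato}; see also Kramer \cite{Kramer}.
\end{remark}

\subsection{The corner point}

Setting $\epsilon=0$ in \eqref{eq:linear} gives the converse half of Costa's conjecture:
\[
\max\{R_1:(R_1,C_2)\in\calR(a,b)\}=\frac12\log\Big(1+\frac{a^2P_1}{1+P_2}\Big),\qquad 0<a\le1,\ b\ge0.
\]
The achievability half is classical, with the second receiver decoding both messages; see \cite[Section 3.2]{PW}.

Inequality \eqref{eq:linear} also shows that this corner maximizes $R_1+wR_2$ over $\calR(a,b)$ for a finite weight $w$ that does not depend on $P_1$. The existence of a finite weight is due to Gohari and Nair \cite{GN}, and later refinements appear in \cite{GNN,GNZ}. We make no comparison with the constants in those papers.

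\section{Wasserstein continuity of smoothed entropy}\label{sec:wass}

The continuity estimate \cite[Corollary 4]{PW} also has a proof without pointwise gradient bounds. It uses the standard semiconvexity of the logarithm of a Gaussian mixture, in the manner of the HWI inequality of Otto and Villani \cite{OV}. Recall that $W_2^2(P_U,P_V)$ is the minimum of $\EE\|U-V\|^2$ over all couplings of the two laws.

\begin{proposition}\label{prop:w2}
Let $V=X+\sigma Z$ and $U=\tilde X+\sigma Z$, where $\sigma>0$ and $X,\tilde X$ are arbitrary with $\EE\|X\|^2,\EE\|\tilde X\|^2\le nP$. Put $\Delta=\sigma^{-2}\sqrt n\,(\sigma+\sqrt P)\,W_2(P_U,P_V)$. Then
\[
|h(U)-h(V)|\le\Delta,\qquad D(P_U\|P_V)+D(P_V\|P_U)\le2\Delta .
\]
\end{proposition}

\begin{proof}
Both entropies are finite. If $p$ is the density of $V$, then Bayes' rule and Jensen's inequality give
\[
\log\frac{p(v)}{p(u)}=\frac{\|u-v\|^2}{2\sigma^2}-\log\EE\big[e^{-\ip{u-v}{Z}/\sigma}\,\big|\,V=v\big]
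\le\frac{\|u-v\|^2}{2\sigma^2}+\frac{\ip{u-v}{\EE[Z|V=v]}}{\sigma}.
\]
Integrate against an optimal coupling and write $W=W_2(P_U,P_V)\le2\sqrt{nP}$. By Cauchy--Schwarz and $\EE\|\EE[Z|V]\|^2\le n$,
\[
h(U)-h(V)+D(P_U\|P_V)\le\frac{W^2}{2\sigma^2}+\frac{\sqrt n\,W}{\sigma}\le\Delta .
\]
This and the same bound with $U,V$ exchanged give both claims.
\end{proof}

In \cite{PW} the factor $\sigma+\sqrt P$ is replaced by the larger $3\sqrt{\sigma^2+P}+4\sqrt P$.

\appendix
\section{Proof of Lemma~\ref{lem:costa}}\label{app:costa}

The argument is a variant of the MMSE proof of Guo, Shamai and Verd\'u \cite{GSV05,GSV06}.

\begin{proof}
For $\gamma>0$ let $Y=\sqrt\gamma X+Z$, $\hat X=\EE[X|Y]$ and $m(\gamma)=\frac1n\EE\|X-\hat X\|^2$. Differentiating as in \eqref{eq:deriv}, now with $\rho=Y-\sqrt\gamma\hat X$, gives
\[
\frac{d}{d\gamma}h(Y)=\frac{\EE\ip{Y-\sqrt\gamma\hat X}{X}}{2\sqrt\gamma}=\frac n2\,m(\gamma),
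\]
that is, $f'=fm$. For $s>0$ take a second observation $Y'=\sqrt sX+Z'$ with independent standard Gaussian noise. The statistic $\sqrt\gamma\,Y+\sqrt s\,Y'$ is sufficient for $X$, so the MMSE of $X$ given $(Y,Y')$ is $n\,m(\gamma+s)$. Comparing with the estimator $\hat X+\frac{\sqrt s\,m(\gamma)}{1+sm(\gamma)}(Y'-\sqrt s\hat X)$ gives the first of the inequalities
\[
m(\gamma+s)\le\frac{m(\gamma)}{1+sm(\gamma)},\qquad f(\gamma+s)\le f(\gamma)\big(1+sm(\gamma)\big).
\]
The second follows by integrating the first in $s$. Their product is $f'(\gamma+s)\le f'(\gamma)$, so $f$ is concave on $(0,\infty)$. It is continuous at $0$ because $1\le f(\gamma)\le1+\gamma\,\EE\|X\|^2/n$.
\end{proof}

\end{document}
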